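# Minimal hypersurfaces with bounded index, without bubble trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the two main results of Chodosh, Ketover and Maximo on embedded minimal hypersurfaces of bounded index. These are the local picture of degeneration in three-manifolds, with no area bound, and the finiteness of diffeomorphism types under a volume bound in dimensions 3 to 7. We work with the distance to the whole set of points where curvature concentrates. A pigeonhole argument in this one variable replaces the induction over nested blow-ups.

## 1. Introduction

Throughout, $(M^n,g)$ is a closed Riemannian manifold, and $\Sigma,\Sigma_j$ are closed embedded minimal hypersurfaces, not necessarily connected or two-sided. We write $A$ for the second fundamental form and $|S|$ for the volume of $S\subset\Sigma$. Ambient balls and neighbourhoods are denoted by $B_r$, and intrinsic balls by $D_r$.

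We prove the following two theorems of Chodosh, Ketover and Maximo.

**Theorem A** (local picture, [CKM, Theorem 1.17]). *There are functions $m(I)$ and $r(I)$ with the following property. Let $\Sigma_j\subset (M^3,g)$ have index at most $I$. After passing to a subsequence, there are a constant $C$ and sets $\mathcal B_j\subset\Sigma_j$ of at most $I$ points, converging to a set $\mathcal B_\infty$, such that*
$$|A|\min\{1,d_M(\cdot,\mathcal B_j)\}\le C\ \text{ on }\Sigma_j,\qquad \min_{\mathcal B_j}|A|\to\infty .$$
*Away from $\mathcal B_\infty$, the $\Sigma_j$ converge locally smoothly to a lamination $\mathcal L$, which extends to a smooth lamination of $M$. There is $\varepsilon_0>0$, less than the injectivity radius, such that $\mathcal B_\infty$ is $4\varepsilon_0$-separated and the following holds for each $\varepsilon\in(0,\varepsilon_0]$ and all large $j$.*

1. *Let $\Sigma_j'$ be the union of the components of $\Sigma_j\cap B_{2\varepsilon}(\mathcal B_\infty)$ that meet $\mathcal B_j$. None of them is a disc, and:*
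   - (a) *$\Sigma_j'$ meets $\partial B_\varepsilon(\mathcal B_\infty)$ transversely in at most $m(I)$ simple closed curves;*
   - (b) *each component of $\Sigma'_j$ is unstable;*
   - (c) *$\Sigma_j'$ has genus at most $r(I)$;*
   - (d) *$|\Sigma_j'|\le 2\pi m(I)\varepsilon^2$.*
2. *Let $\Sigma_j''$ be the union of the other components. Each of them is a disc, and:*
   - (a) *$|A|\le C$ on $\Sigma_j''$;*
   - (b) *for $s\le2\varepsilon$, the part of each component in $B_s(\mathcal B_\infty)$ has area at most $(1+C\varepsilon^2)\pi s^2$.*

In [CKM], the bound in 2(b) is printed as $2\pi\varepsilon^2(1+o(\varepsilon))$. A flat disc through the centre of $B_{2\varepsilon}$ has area $4\pi\varepsilon^2$, so we read that bound as referring to the part in $B_\varepsilon$, as in [CKM, Corollary 1.19]. Our statement gives the sharp leading constant for both radii.

**Theorem B** (finiteness, [CKM, Theorem 1.1]). *Let $3\le n\le7$. The hypersurfaces $\Sigma\subset(M^n,g)$ with index at most $I$ and $|\Sigma|\le\Lambda$ have finitely many diffeomorphism types. In particular, for $n=3$ their genus is bounded.*

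### Previous proofs

The proofs in [CKM] are inductions on the index over blow-up sequences, with a Morse-theoretic lemma to pass between scales. Their proof of Theorem A also uses:

- the structure theory of complete finite-index minimal surfaces in $\mathbb R^3$;
- the half-space theorem;
- a removable singularity theorem for stable laminations, based on the Gulliver–Lawson Bernstein theorem.

Meeks and Pérez [MP1] proved a structure theorem for immersed surfaces of constant mean curvature, with bounds linear in $I$. They also use induction and a hierarchy of blow-ups.

Buzano and Sharp [BS] proved Theorem B by a bubbling and neck analysis. Edelen [Ed] treated $n=8$ by cone decompositions. Song [So] bounded the Betti numbers by $C(M,g,\Lambda)(1+I)$ using a covering argument. Recently Caniato [Ca] proved $b_1\le C(\text{index}+\text{area})$ for $n=3$ using holomorphic test maps. This strengthens the case $n=3$ of Theorem B, but does not address Theorem A or $n\ge4$.

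### What is new

The proofs are new. We derive Theorem A from the following a priori estimate, which concerns a single surface.

**Theorem C.** *There is a universal integer $C_0$ such that the following holds with $\mu=C_0^{I+1}$. Given $(M^3,g)$ and $I$, there is $r_0>0$ such that if $\Sigma$ has index at most $I$, $q\in M$ and $r\le r_0$, then every component $S$ of $\Sigma\cap B_r(q)$ satisfies*
$$|S|\le 8\mu r^2,\qquad \int_S|A|^2\le\mu .$$

In [CKM] and [MP1], bounds of this kind come out of the multiscale analysis. We obtain them first, from the curvature estimate for stable surfaces, ODE comparison and integration by parts. Theorem A then becomes a statement about surfaces of bounded area and total curvature. It needs no induction and none of the three results listed above. The price is that our $m(I)$ and $r(I)$ are exponential in $I$.

For Theorem B we cut $\Sigma$ into necks and pieces of bounded geometry in a single step. This proof is independent of Theorems A and C. It uses no induction, removable singularity theorem, regularity at infinity, or decay estimate on necks.

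Several ideas are borrowed.

- The test function in §3 is Pogorelov's [Po]; see also [CM1]. Its extensions to finite index [Es, BC] use stability outside a compact set, on which their constants depend. Measuring distance from all concentration points at once removes this dependence.
- Lemma 3 combines extrinsic and intrinsic monotonicity. For the latter and its use in chord-arc estimates, see [MP2, Fl].
- Almost conical annuli are used in [So, Ed]. Counting bad scales and cutting into bodies and necks follow the pattern of [AC, CN].

## 2. Standard facts and the concentration set

Multiply $g$ by a large constant depending on $(M,g,I)$. We may then assume that $|\sec_M|\le\frac14$, that the injectivity radius is at least $10(I+1)$, and that the facts below apply at all radii $r\le1$.

A hypersurface properly embedded in a ball is two-sided [Sa]. We use the index bound only through its consequence that *$\Sigma$ has no $I+1$ disjoint unstable open subsets.*

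**(F1) Curvature estimates.** For $n=3$ there is a universal $c\ge1$ such that $|A|(x)<c/r$ whenever $D_r(x)$ is stable [Sc, RST]. For $3\le n\le7$ and $|\Sigma|\le\Lambda$, the same holds with $\Sigma\cap B_r(x)$ in place of $D_r(x)$ and $c=c(M,g,\Lambda)$ [SS].

**(F2) Compactness.** Consider properly embedded minimal hypersurfaces in an open set, for smoothly converging metrics, with locally uniformly bounded $|A|$. If their volumes are locally uniformly bounded, a subsequence converges smoothly with finite multiplicity to a properly embedded minimal hypersurface. Over a two-sided compact piece of the limit the sheets are ordered, so each is a graph. For $n=3$, without volume bounds, a subsequence converges to a minimal lamination [CM2, Appendix B].

**(F3) Small total curvature.** There are $\eta,C>0$ such that a properly embedded minimal surface in $B_r(x)\subset M^3$ that contains $x$ and has $\int|A|^2<\eta$ satisfies $|A|(x)\le C/r$ [CS].

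**(F4) Stable cones.** For $n\le7$, a stable minimal hypercone in $\mathbb R^n$ that is smooth and embedded away from $0$ is a hyperplane [Si].

We also use the monotonicity formula, and Allard's theorem that a stationary integral varifold is smooth near a point of density one [Al].

The following greedy selection takes the place of [CKM, Lemmas 2.2 and 2.4]; compare the choice of points in [MP1]. Let $d=d_\Sigma$ in the first case of (F1), and $d=d_M$ in the second. The distance to the empty set is $\infty$.

**Lemma 1.** *There are points $p_1,\dots,p_l\in\Sigma$, with $0\le l\le I$ and $|A|(p_1)\ge\dots\ge|A|(p_l)$, such that the $d$-ball in $\Sigma$ of radius $c/|A|(p_k)$ about each $p_k$ is unstable. For $0\le k\le l$,*
$$|A|\min\{1,d(\cdot,\{p_1,\dots,p_k\})\}\le\max\{2c,|A|(p_{k+1})\},\tag{1}$$
*where the right side means $2c$ if $k=l$.*

*Proof.* Given $p_1,\dots,p_k$, let $E_k$ be the compact set where the left side of (1) is at least $2c$. If it is empty, stop. Otherwise let $p_{k+1}$ maximize $|A|$ on $E_k$. This gives (1).

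The sets $E_k$ decrease, so the radii $r_k=c/|A|(p_k)\le\frac12$ are nondecreasing. For $i<k$ we have $d(p_i,p_k)\ge2r_k\ge r_i+r_k$. The balls are therefore disjoint. They are unstable by (F1), so there are at most $I$ of them. ∎

## 3. Proof of Theorem C

In this section $n=3$.

**Proposition 2.** *For a universal integer $C_0$ and $\mu=C_0^{I+1}$, every $x\in\Sigma$ satisfies*
$$|D_t(x)|\le\mu t^2\quad(0<t\le1),\qquad\int_{D_1(x)}|A|^2\le\mu .$$

*Proof.* Let $P$ consist of $x$ and the points of Lemma 1 for $d=d_\Sigma$. Put
$$\rho=d_\Sigma(\cdot,P),\qquad V(t)=|\{\rho<t\}|,\qquad\Theta(t)=V(t)/t^2,\qquad\Theta^*=\sup_{(0,1]}\Theta .$$
On $\{\rho\le1\}$ we have $|A|\le2c/\rho$. Define $\alpha>1$ by $\alpha(\alpha-1)=2c^2+1$. The Gauss equation $K=\sec_M-\frac12|A|^2$ gives
$$-\alpha(\alpha-1)\rho^{-2}\le K\le\tfrac14\quad\text{on }\{\rho\le1\}.$$
Each component of $\{\rho<1\}$ lies in an ambient ball of radius $2(I+1)$, so it is two-sided. Hence, if $\Omega\subset\{\rho<1\}$ is open and stable and $f$ is a Lipschitz function vanishing outside $\Omega$, then
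$$\int|A|^2f^2\le\int\left(|\nabla f|^2+\tfrac12f^2\right).\tag{2}$$

**Step 1: doubling at every scale.** For a unit tangent vector $v$ at a point of $P$, let $\gamma_v$ be the corresponding geodesic of $\Sigma$, and let $\tau(v)=\sup\{t:\rho(\gamma_v(t))=t\}$. Let $J=J_v(t)$ solve $J''=-KJ$ along $\gamma_v$, with $J(0)=0$ and $J'(0)=1$. The polar coordinates $(t,v)$, with $0<t<\tau(v)$, cover $\{\rho<\infty\}$ exactly once up to a null set. The area element is $J\,dt\,dv$. Thus
$$V(t)=\int_0^tL,\qquad L(t):=\int_{\{\tau>t\}}J_v(t)\,dv .$$
Sturm comparison with $\sin(t/2)$ and with $t^\alpha$ gives
$$0\le J'\le\alpha J/t\qquad\text{for }0<t<\min\{\tau(v),1\}.\tag{3}$$
For the upper bound, note that $t^\alpha J'-\alpha t^{\alpha-1}J$ vanishes at $0$ and is nonincreasing.

By (3), $L(t)/t^\alpha$ is nonincreasing on $(0,1]$, so $tL(t)\le(\alpha+1)V(t)$. It follows that $V(t)/t^{\alpha+1}$ is nonincreasing too. Therefore
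$$\frac{L(t)}t\le(\alpha+1)\Theta(t),\qquad\Theta(t')\le2^{\alpha-1}\Theta(t)\quad\text{for }t\le t'\le\min\{2t,1\}.\tag{4}$$

**Step 2: stable ranges of scales.** We claim that there is a universal $C_1\ge1$ with the following property. If $0<a<b\le1$ and $\Omega=\{a<\rho<b\}$ is stable, then
$$\Theta(b)\le C_1\Theta(a),\qquad\int_\Omega|A|^2\le C_1\Theta^*.\tag{5}$$

For the first inequality, (4) lets us assume that $s:=2a<b$. Let $f=f(\rho)$ vanish outside $[a,b]$, equal $1-\rho/b$ on $[s,b]$, and be linear on $[a,s]$ with $f(a)=0$. Put $X=b^{-2}|\{s<\rho<b\}|$. Since $-2K\le|A|^2+\frac12$, inequality (2) gives
$$\int_{\{s<\rho<b\}}(-2K)f^2\le\int\left(|\nabla f|^2+f^2\right)\le2X+8\Theta(s).\tag{6}$$
On $[s,b]$, the function $h=f^2$ satisfies $0\le h\le1$, $-2/b\le h'\le0$ and $h''=2/b^2$. For $v$ with $\tau(v)>s$, put $e=\min\{\tau(v),b\}$. Then
$$\int_s^e(-K)hJ\,dt=\int_s^eJ''h\,dt=\big[J'h-Jh'\big]_s^e+\frac2{b^2}\int_s^eJ\,dt .$$
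By (3), $J'h-Jh'$ is nonnegative at $e$, so the cut locus does no harm. At $s$ it is at most $(\alpha+2)J(s)/s$. Integrating in $v$ shows that the left side of (6) is at least $4X-2(\alpha+2)L(s)/s$. With (4), we obtain
$$X\le\big((\alpha+1)(\alpha+2)+4\big)\Theta(s).$$
Since $\Theta(b)\le X+\Theta(s)$ and $\Theta(s)\le2^{\alpha-1}\Theta(a)$, the first inequality in (5) follows.

For the second, take $f=\min\{1,\rho/a-1,2-2\rho/b\}$ on $\Omega$. It equals $1$ except on
$$Z=\Omega\cap(\{\rho<2a\}\cup\{\rho>b/2\}).$$
On $Z$, both $|A|$ and $|\nabla f|$ are at most $2c/\rho$. Also $\int_Z\rho^{-2}\le8\Theta^*$. So (2) gives
$$\int_\Omega|A|^2\le\int_Z\left(|A|^2+|\nabla f|^2\right)+\tfrac12V(b)\le(64c^2+1)\Theta^* .$$

**Step 3: pigeonhole.** The function $\Theta$ is continuous, and $\Theta(0^+)\le\pi(I+1)$. Suppose it reaches $4(I+1)(2C_1)^{I+1}$ in $(0,1]$. For $0\le i\le I+1$, let $t_i$ be the first time it equals $4(I+1)(2C_1)^i$. By (5), the $I+1$ disjoint sets $\{t_i<\rho<t_{i+1}\}$ are all unstable, which is impossible. Hence
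$$\Theta^*\le4(I+1)(2C_1)^{I+1}.$$
Likewise $\int_{\{\rho<1\}}|A|^2\le(I+1)C_1\Theta^*$. Otherwise there would be $I+1$ disjoint sets $\{a<\rho<b\}$, each violating the second inequality in (5). Since $D_t(x)\subset\{\rho<t\}$, the proposition follows. ∎

To pass to ambient balls we use a flexible form of monotonicity.

**Lemma 3.** *Let $q\in M$. Let $u$ be a Lipschitz function on a component of $\Sigma$, with $|\nabla u|\le1$ and $u\ge d_M(\cdot,q)$. Then*
$$s^{-2}|\{u<s\}|\le2t^{-2}|\{u<t\}|\qquad(0<s\le t\le1).$$

*Proof.* Put $w=d_M(\cdot,q)$ and $F(t)=|\{u<t\}|$. Minimality and Hessian comparison give $\Delta_\Sigma(w^2/2)\ge2-w^2$ where $w\le1$. For $t<t+h\le1$, multiply by $\min\{1,(t+h-u)_+/h\}$ and integrate by parts to get
$$\big(2-(t+h)^2\big)F(t)\le(t+h)\,\frac{F(t+h)-F(t)}h .$$
So $F'\ge(2/t-t)F$ almost everywhere. Since $F$ is nondecreasing, this implies that $e^{t^2/2}F(t)/t^2$ is nondecreasing. Finally, $e^{1/2}<2$. ∎

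Taking $q=y$ and $u=d_\Sigma(\cdot,y)$, and letting $s\to0$, gives $|D_r(y)|\ge\pi r^2/2$ for $r\le1$.

*Proof of Theorem C.* Let $r\le r_0:=1/(84\mu)$, $k=21\mu$ and $R=2kr\le\frac12$. Fix $x\in S$, and apply Lemma 3 to
$$u=\max\{d_M(\cdot,q),\ d_\Sigma(\cdot,x)-R\}.$$
Since $\{u<R\}\subset D_{2R}(x)$, Proposition 2 gives
$$|\{u<s\}|\le8\mu s^2\qquad(s\le R).\tag{7}$$
Suppose that $S\not\subset D_R(x)$. Being connected, $S$ contains points $y_0,\dots,y_{k-1}$ with $d_\Sigma(x,y_i)=2ir$. The balls $D_r(y_i)$ are disjoint and lie in $\{u<2r\}$. Then (7) gives $21\pi\mu r^2/2\le32\mu r^2$, which is false.

Hence $S\subset D_R(x)$, so $S\subset\{u<r\}\cap D_1(x)$. Now apply (7) and Proposition 2. ∎

## 4. Proof of Theorem A

**Step 1: the points.** Apply Lemma 1 to each $\Sigma_j$ with the intrinsic distance. Pass to a subsequence along which the number of points is constant, each point converges in $M$, and each $|A|(p_k)$ converges in $[0,\infty]$. Let $\mathcal B_j$ consist of the points whose curvature tends to infinity. They form an initial segment of the list, so (1) gives
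$$|A|\min\{1,d_{\Sigma_j}(\cdot,\mathcal B_j)\}\le C.\tag{8}$$
This implies the stated bound, since $d_M\le d_{\Sigma_j}$. By (F2), a subsequence converges away from $\mathcal B_\infty$ to a lamination $\mathcal L$.

Fix $\delta\le r_0$ such that $\mathcal B_\infty$ is $4\delta$-separated. For fixed $s\le\delta$ and large $j$, each $D_{s/2}(p)$ with $p\in\mathcal B_j$ is a connected subset of $B_s(\mathcal B_\infty)$. Therefore:

$(*)$ *A component of $\Sigma_j\cap B_s(\mathcal B_\infty)$ that misses $\mathcal B_j$ has intrinsic distance at least $s/2$ from $\mathcal B_j$.*

**Step 2: the lamination extends.** Fix $q\in\mathcal B_\infty$. Let $N_j$ be the union of the components of $\Sigma_j\cap B_\delta(q)$ that meet $\mathcal B_j$. By $(*)$ and (8), the other components have uniformly bounded curvature. After passing to a subsequence, they converge to a possibly empty lamination $\mathcal D$ of the whole ball.

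By Theorem C, the $N_j$ have bounded area and total curvature. A subsequence therefore converges, with finite multiplicity, to a properly embedded minimal surface $N\subset B_\delta(q)\setminus\{q\}$. By monotonicity and (8),
$$|N\cap B_s(q)|\le Cs^2,\qquad|A_N|\le C/d_M(\cdot,q),\qquad\int_N|A_N|^2<\infty .$$
The ball contains no closed minimal surface, so each component of $N_j$ reaches $\partial B_\delta(q)$. Hence $N$ accumulates at $q$.

It is classical that $\bar N=N\cup\{q\}$ is then smooth and embedded (cf. [CS, Wh]). We recall the argument. By the area bound and a cutoff, every component of $N\cap B_s(q)$ is stationary across $q$. By the three bounds, rescalings of $N$ at $q$ subconverge smoothly away from $0$ to an embedded totally geodesic cone, that is, a plane. So for all small $s$, the surface $N$ meets $\partial B_s(q)$ almost orthogonally in finitely many simple closed curves, each of length $(2\pi+o(1))s$. Near $q$ it is thus a finite union of annuli, each of density one at $q$. By Allard's theorem each extends to a smooth disc. By the maximum principle, two minimal discs cannot have an isolated intersection point, so there is only one disc.

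If $q\notin\mathcal D$, then $\mathcal L\cup\{q\}$ equals $\bar N$ near $q$. If $q\in\mathcal D$, take a small disc about $q$ in its leaf of $\mathcal D$. Its intersection with $\bar N$ at $q$ is not isolated. Away from $q$, both surfaces lie in leaves of $\mathcal L$, so they coincide near $q$. Then $\mathcal L\cup\{q\}$ equals $\mathcal D$ near $q$. In both cases $\mathcal L$ extends smoothly across $q$.

**Step 3: the components of $\Sigma_j'$.** Fix $\varepsilon_1<\delta/3$ so that, for every $q$, the surface $\bar N\cap B_{3\varepsilon_1}(q)$ is a disc meeting each smaller sphere about $q$ transversely in one circle. Let $\varepsilon\le\varepsilon_0\le\varepsilon_1$. Below, $o(1)$ denotes a quantity that is as small as we like when $\varepsilon_0$ is small and $j$ is large depending on $\varepsilon$. Smooth convergence gives, for large $j$:

$(**)$ *Between the radii $\varepsilon/2$ and $2\varepsilon_1$, the surface $N_j$ consists of annuli that are graphs converging to $N$. Each meets every sphere about $q$ in this range transversely in one circle.*

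The surface $\Sigma_j'$ lies in the union of the surfaces $N_j$ and has at most $I$ components. By Theorem C, $|\Sigma_j'|\le32I\mu\varepsilon^2$. Each annulus of $\Sigma_j'\setminus B_\varepsilon(\mathcal B_\infty)$ has area $(3\pi+o(1))\varepsilon^2$, so there are at most $4I\mu$ of them. This proves 1(a) and 1(d) with $m(I)=6I\mu$.

Let $S$ be a component of $\Sigma_j'$, and let $p\in S\cap\mathcal B_j$. For large $j$, the component $S$ contains the unstable ball about $p$ given by Lemma 1. This proves 1(b).

Since $S$ is two-sided in a ball, it is orientable. Let it have genus $\gamma$ and $\beta$ boundary circles, where $1\le\beta\le m(I)$. Each circle has total geodesic curvature $2\pi+o(1)$, and $|S|=o(1)$. The Gauss equation and the Gauss–Bonnet theorem give
$$\int_S|A|^2=8\pi(\gamma+\beta-1)+o(1).$$
By Theorem C we get $\gamma\le\mu$, which proves 1(c) with $r(I)=I\mu$. If $S$ were a disc, then $\int_S|A|^2=o(1)$. Then (F3) would give $|A|(p)\le C/\varepsilon$, which is false for large $j$.

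**Step 4: the components of $\Sigma_j''$.** By $(**)$, the surface $N_j\cap B_{2\varepsilon_1}(q)$ is obtained from $N_j\cap B_{2\varepsilon}(q)$ by attaching collars. So every component of $\Sigma_j''$, whether or not it lies in some $N_j$, lies in a component of $\Sigma_j\cap B_{2\varepsilon_1}(\mathcal B_\infty)$ that misses $\mathcal B_j$. By $(*)$ and (8), $|A|\le C$ on the intrinsic $\varepsilon_1/2$-neighbourhood of $\Sigma_j''$, with $C$ independent of $\varepsilon$ and $j$. This proves 2(a).

Let $x\in\Sigma_j''\cap B_{2\varepsilon}(q)$, and use normal coordinates at $q$. If $\varepsilon_0$ is small, a neighbourhood of $x$ in $\Sigma_j$ is a graph over the disc of radius $5\varepsilon$ about $x$ in its tangent plane. The graph has bounded Hessian and gradient $O(\varepsilon)$, and its boundary lies outside $B_{2\varepsilon}(q)$.

As a function on this disc, the squared distance from the graph point to $q$ has Hessian $2\,\mathrm{Id}+O(\varepsilon)$, so it is convex. The component of $\Sigma_j''$ through $x$ is therefore a graph over a convex domain, hence a disc. Its part in $B_s(q)$ projects into a disc of radius $s$, so it has area at most $(1+C\varepsilon^2)\pi s^2$. This proves 2(b), and with it Theorem A. ∎

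## 5. Proof of Theorem B

Let $\Sigma$ have index at most $I$ and $|\Sigma|\le\Lambda$. Constants now depend only on $M,g,I,\Lambda$. Let $P$ consist of the points of Lemma 1 for $d=d_M$, or of one arbitrary point of $\Sigma$ if there are none. With $\rho=d_M(\cdot,P)$, we have
$$|A|\le2c/\min\{1,\rho\}.\tag{9}$$
By the monotonicity formula, the function
$$\theta(r)=\sum_{p\in P}e^{Cr}r^{1-n}|\Sigma\cap B_r(p)|$$
is uniformly bounded on $(0,1]$, and each of its terms is nondecreasing.

**Step 1: good scales.** Let $T\ge4$. Call $t\in(0,T^{-2}]$ *good* if the following conditions hold, and *bad* otherwise:

- (i) no distance between two points of $P$ lies in $[t/T,Tt]$;
- (ii) $\Sigma\cap\{t/T<\rho<Tt\}$ is stable;
- (iii) $\theta(Tt)-\theta(t/T)\le1/T$.

Let $\Gamma$ be a closed connected embedded hypersurface of a round sphere centred at $0\in\mathbb R^n$, with unit normal $\nu$ in that sphere. Call a unit vector $e$ a *pole* of $\Gamma$ if $\nu\cdot e>\frac12$ everywhere on $\Gamma$.

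**Lemma 4.** *If $T$ is a large enough constant, the following holds for every good $t$ and every $p\in P$. In normal coordinates at $p$, the hypersurface $\Sigma$ meets $\partial B_t(p)$ at angles at least $\pi/4$, and each component of the intersection has a pole.*

*Proof.* Otherwise take counterexamples with $T\to\infty$, and rescale them by $1/t$ about $p$. By (i), each point of $P$ tends to $0$ or to infinity, so $\rho/t\to|x|$ locally uniformly. By (9), the bound on $\theta$ and (F2), a subsequence converges smoothly on $\mathbb R^n\setminus\{0\}$ to an embedded minimal hypersurface.

By (iii), the limit, counted with multiplicity, has constant density ratio about $0$. So it is a cone. It is two-sided because its link is embedded in $S^{n-1}$, and it is stable by (ii). By (F4) it is a hyperplane. Smooth convergence now gives the conclusion for large $T$, a contradiction. ∎

Fix such a $T$.

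**Step 2: cutting $\Sigma$.** Consider a family of bad scales $t$ whose intervals $[t/T,Tt]$ are disjoint. Condition (i) fails for at most $I^2$ of them, (ii) for at most $I$, and (iii) for at most $T\theta(1)$. So the size of the family is uniformly bounded.

Take a maximal such family. Its intervals $(t/T^3,T^3t)$ cover all bad scales. Remove these intervals from $(0,T^{-2}]$ and discard isolated points. What remains is a union of intervals of good scales, which we list in increasing order as $(0,b_1],[a_2,b_2],\dots,[a_k,b_k]$. They satisfy
$$k\le C,\qquad4\le a_{i+1}/b_i\le C,\qquad b_k\ge1/C.\tag{10}$$
Choose $a_1\in(0,b_1)$ with $a_1\max_\Sigma|A|\le1$.

Let $P_i$ be a maximal subset of $P$ with mutual distances greater than $Tb_i$. By (i), every point of $P$ is within $a_i/T$ of $P_i$. Hence
$$\{\rho<b_i/2\}\subset B_{b_i}(P_i),\qquad B_{b_i}(P_i)\subset B_{a_{i+1}/2}(P_{i+1})\quad\text{(the latter for }i<k).\tag{11}$$
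Cut $\Sigma$ along the spheres of radii $a_i$ and $b_i$ about the points of $P_i$, for all $i$. This produces two kinds of pieces.

- The *necks* are the components of $\Sigma\cap\overline{B_{b_i}(p)}\setminus B_{a_i}(p)$, for $p\in P_i$.
- The *bodies* are $\Sigma\setminus B_{b_k}(P_k)$ and the sets $\Sigma\cap\overline{B_{a_i}(p)}\setminus B_{b_{i-1}}(P_{i-1})$, for $p\in P_i$. Nothing is removed when $i=1$.

Rescale each body of the second form by $1/a_i$. By (9)–(11), the choice of $a_1$ and the bound on $\theta$, curvature and volume are then uniformly bounded on a neighbourhood of definite size of each body. The spheres bounding a body have radii in $[1/C,1]$ and mutual distances at least $1/C$. By Lemma 4, they meet it uniformly transversely. The number of bodies is uniformly bounded.

**Step 3: the necks.** Write $x=(x',x_n)$ and $\Pi(x)=x'/|x'|\in S^{n-2}$. Suppose $\Gamma$ has a pole $e$, and let $Q\in SO(n)$ send $e$ to $e_n$. Then $\Pi\circ Q:\Gamma\to S^{n-2}$ is a diffeomorphism. Indeed, $\nu\cdot e>0$ implies that $\Gamma$ avoids the axis $\mathbb Re$ and is transverse to the meridians. So the map is a covering. Its sheets are ordered by the height $x\cdot e$, and $\Gamma$ is connected, so there is only one sheet.

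By Lemma 4, a neck is a smooth family of connected hypersurfaces $\Gamma_t\subset\partial B_t(p)$, for $t\in[a_i,b_i]$, each of which has a pole. Choose their normals continuously in $t$. The condition $\nu\cdot e>\frac12$ is open, and it is preserved by convex combination followed by normalization. A partition of unity therefore gives a smooth family of poles $e(t)$. Choose a smooth family $Q(t)\in SO(n)$ with $Q(t)e(t)=e_n$. Then
$$x\mapsto\big(\Pi(Q(|x|)x),\,|x|\big)\tag{12}$$
is a diffeomorphism from the neck onto $S^{n-2}\times[a_i,b_i]$. It does not matter how far $e(t)$ rotates along the neck.

**Step 4: gluing.** It suffices to show that every sequence $\Sigma_j$ satisfying the hypotheses has a subsequence of mutually diffeomorphic terms.

By Step 2 and (F2), we may assume that the number of bodies is constant and that their bounding spheres converge. We may also assume that each rescaled body converges smoothly, with bounded multiplicity, to a compact hypersurface with boundary. Since the sheets are locally ordered, each body consists of boundedly many copies of components of its limit and of their two-sided double covers. Pass to a subsequence on which these numbers of copies are constant. There are then a fixed compact manifold $W$ and diffeomorphisms $F_j$ from $W$ onto the disjoint union of the bodies of $\Sigma_j$, which after rescaling converge smoothly to an immersion.

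By (12), $\Sigma_j$ is obtained from $W$ by joining its boundary components in pairs with cylinders $S^{n-2}\times[0,1]$. We may assume that the pairing is independent of $j$. On a component $\Gamma$ of $\partial W$, the attaching map is
$$\Pi\circ Q_j\circ F_j:\Gamma\to S^{n-2},\qquad Q_j\in SO(n),$$
written in normal coordinates at the centre of the corresponding sphere.

Pass to a subsequence along which the coordinate frames and the $Q_j$ converge. The attaching maps then converge smoothly. The inequality $\nu\cdot e\ge\frac12$ persists, so each limit is a local diffeomorphism. It has degree $\pm1$, so it is a diffeomorphism.

For large $j$, the attaching maps are therefore isotopic to fixed diffeomorphisms. Isotopic attaching maps give diffeomorphic manifolds [Hi, §8.2]. Hence the $\Sigma_j$ are mutually diffeomorphic for large $j$. ∎
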